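\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\title{Cellular automata in the discrete Gray-Scott model\\ without the ultradiscrete limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}
\label{s1}
A differential equation can be turned into a cellular automaton in two stages.
Discretization replaces it by a difference equation.
If that equation is free of subtraction, ultradiscretization \cite{TTMS} can follow: every variable and parameter is written as $e^{X/\varepsilon}$, and in the limit $\varepsilon\to+0$ sums become maxima and products become sums.
This limit is taken for a fixed number of time steps.
It says nothing about the long-time behaviour at any positive $\varepsilon$.

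For soliton equations, exact solutions close this gap.
Much less is known for non-integrable equations.
Fixed points and bifurcations of one-dimensional maps are compared in \cite{OY}, and limit cycles of a two-variable model in \cite{YO}.
Willox \cite{Wi} points out that a general rigorous framework is lacking even for limit cycles of systems with no spatial extent.
In the opposite direction, one can construct an equation that imitates a given automaton \cite{Om,KNTT} or Turing machine \cite{CR}, but the equation is then designed for that purpose.

The Gray-Scott model \cite{GS} is the reaction-diffusion system
\begin{equation}\label{gs}
\frac{\partial u}{\partial t}=\Delta u-uv^2+a(1-u),\qquad
\frac{\partial v}{\partial t}=D_v\Delta v+uv^2-bv .
\end{equation}
Matsuya and Murata \cite{MM} (see also \cite{Mu}) gave a subtraction-free discretization of \eqref{gs}.
They showed that for $D_v=1$ its ultradiscrete limit contains the elementary cellular automaton rule 90, which draws the Sierpinski gasket.
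They offered this as an answer to Wolfram's question on the correspondence between automata and continuous systems \cite{Wo}.
The Turing instability of their discrete model was later studied in \cite{Ma}.
We know of no earlier proof that the discrete model itself follows a nontrivial automaton for all time.

In this article we prove three results for that discrete model, with $D_v=1$ and with all parameters finite.
The time step may have any positive value.
\begin{itemize}
\item On an open set of parameters, the model contains \emph{every} one-dimensional cellular automaton, for all time.
In fact it realizes every space-time array of zeros and ones (Theorem \ref{t1} and Corollary \ref{c1}).
\item For a class of rule 90 orbits, the correspondence of \cite{MM} holds cell by cell and uniformly in time.
This class contains a rescaled copy of the whole of rule 90, including an infinite Sierpinski gasket on a periodic background (Theorem \ref{t2}).
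\item Some restriction on the orbit is necessary.
The gasket growing into the rest state can be followed for a time of order $1/\varepsilon$, and no solution follows it longer (Theorem \ref{t3}).
\end{itemize}
Continuing orbits from a singular limit by inverting a linear operator on $\ell^\infty$ is the method of the anti-integrable limit \cite{AA,MS}.
Space-time symbolic dynamics is known for weakly coupled chaotic maps \cite{BS,PY} and for certain Ginzburg-Landau equations \cite{TZ}.
Our lattice has no weak coupling, and the main task is to find ultradiscrete solutions that decouple by themselves.

Section \ref{s2} recalls the discrete model and states the theorems.
Section \ref{s3} constructs the ultradiscrete solutions.
Section \ref{s4} carries them over to the discrete model, and Section \ref{s5} contains concluding remarks.

\section{Discrete Gray-Scott model}
\label{s2}
\subsection{The equation and its scaling}
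Put $w=v+1$ and $\bar f^j=(f^{j-1}+f^{j+1})/2$.
In one dimension, with $D_v=1$ and time step $\delta>0$, the model of \cite{MM} is
\begin{equation}\label{dgs}
\begin{cases}
\displaystyle w_{n+1}^j=\frac{\bar w_n^j+\delta\{\bar u_n^j((\bar w_n^j)^2+1)+b\}}{1+\delta(2\bar u_n^j+b)},\vspace{4pt}\\
\displaystyle u_{n+1}^j=\frac{\bar u_n^j+\delta(2\bar u_n^jw_{n+1}^j+a)}{1+\delta\{(w_{n+1}^j)^2+a+1\}}.
\end{cases}
\end{equation}
The region $0<u\le1$, $w\ge1$ is invariant, and $(u,w)=(1,1)$ is the rest state.
The general model of \cite{MM} has a dimension $d$ and two averaging distances $p,q$.
The substitution $j=\lfloor(j_1+\dots+j_d)/p\rfloor$ turns each solution of \eqref{dgs} into a solution of that model for any $d$ and any $p=q$.

We call $c=(n,j)$ a \emph{cell}, and $(n-1,j\pm1)$ its two \emph{inputs}, denoted $P$ and $Q$.
A solution defined on all of $\Z^2$ is called \emph{entire}.
Spaces of solutions and of configurations carry the topology of pointwise convergence.
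Set
\[
\Lambda=\frac{8b}{\sqrt a},\qquad \nu=\frac1{\sqrt a},\qquad \tau=\frac1\delta,\qquad z=\frac{w}{\sqrt a},
\]
and write $S=u_P+u_Q$ and $Y=z_P+z_Q$.
Then \eqref{dgs} is exactly
\begin{align}
z_c&=\frac{SY^2/\Lambda+\nu+4\nu(\tau Y+\nu S)/\Lambda}{1+8\nu(S+\tau)/\Lambda}=:\mathcal Z_c,\label{Z}\\
u_c&=\frac{1+S(\nu z_c+\tau\nu^2/2)}{1+z_c^2+(1+\tau)\nu^2}=:\mathcal U_c.\label{U}
\end{align}
The condition $a\ge b^{3/2}$, used below, is equivalent to $\nu\le512\Lambda^{-3}$.

Throughout, $\delta_0>0$ is arbitrary but fixed, and $\delta\ge\delta_0$.

\subsection{Solutions that follow cellular automata}
\begin{theorem}\label{t1}
There is $\Lambda_0=\Lambda_0(\delta_0)$ with the following property.
If $a\ge b^{3/2}$ and $\Lambda\ge\Lambda_0$, then to each array $\sigma\in\{0,1\}^{\Z^2}$ there corresponds a bounded positive entire solution of \eqref{dgs} such that
\[
w_{10n+1}^{12i+3}>\sqrt a\iff\sigma_n^i=1\qquad\text{for all }(n,i)\in\Z^2 .
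\]
The correspondence is a homeomorphism onto its image.
It carries the unit shifts of $\sigma$ to the shifts by $10$ in time and by $12$ in space.
\end{theorem}

Let $F$ be the one-step map of \eqref{dgs}.
Any finite alphabet $\Sigma$ can be regarded as a subset of $\{0,1\}^r$.
Let $\pi$ be the map that records whether $w^{12i+3}>\sqrt a$ and groups the resulting bits into words of length $r$.

\begin{corollary}\label{c1}
Take parameters as in Theorem \ref{t1}, and let $\Phi:\Sigma^\Z\to\Sigma^\Z$ be any cellular automaton.
There is a compact set $\mathcal X$ of positive states, invariant under $F^{10}$ and under the shift by $12r$, on which
\[
\pi\circ F^{10}=\Phi\circ\pi .
\]
The map $\pi:\mathcal X\to\Sigma^\Z$ is continuous and has a continuous right inverse.
If $\Phi$ is bijective, $\mathcal X$ can be chosen so that $\pi$ is a homeomorphism.
\end{corollary}

An \emph{orbit of rule 90} is an array $x\in\{0,1\}^{\Z^2}$ with $x_{n+1}^j=x_n^{j-1}+x_n^{j+1}\pmod2$.
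A cell with $x_c=1$ is \emph{active}.
It has exactly one active input, which we call its \emph{parent}.
This defines children and descendants.
An active cell is \emph{immortal} if it has infinitely many descendants.
The orbit is \emph{$h$-tame} if
\begin{itemize}
\item every active cell with a descendant $h$ generations later is immortal, and
\item no cell has two immortal children.
\end{itemize}
Rule 90 acts independently on the two parity classes of $n+j$, so one class carries all of its dynamics.

\begin{theorem}\label{t2}
\textup{(i)} For each $h$ there are constants $C_0$ and $C$, depending only on $h$ and $\delta_0$, with the following property.
If $a\ge C_0$ and $\Lambda\ge C_0$, then every $h$-tame orbit $x$ has a bounded positive entire solution of \eqref{dgs} with
\[
w_c>\sqrt a\iff x_c=1\qquad\text{for all }c\in\Z^2 .
\]
If also $a\le b$, then $w_c\,b^{-x_c}$ and $u_c\,b^{x_c}$ lie in $[C^{-1},C]$ for all $c$.

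\textup{(ii)} Every orbit that is periodic in both space and time is $h$-tame for some $h$.

\textup{(iii)} For every orbit $y$ supported on $k+l$ even, there is a $10$-tame orbit $x$ with $x_{4k}^{4l+2}=y_k^l$ for all $k,l$.
\end{theorem}

For $a=e^{A/\varepsilon}$ and $b=e^{1/\varepsilon}$ with $0<A\le1$ and $\varepsilon$ small, part (i) gives
\[
|\varepsilon\log w_c-x_c|\le\varepsilon\log C,\qquad|\varepsilon\log u_c+x_c|\le\varepsilon\log C\qquad(c\in\Z^2).
\]
This is the limit found in \cite{MM}, now uniform in time.
Since rule 90 is surjective, the orbit $y$ in (iii) can have a single active cell at time $0$.
So \eqref{dgs} has a solution that displays the whole Sierpinski gasket on the sublattice $(4k,4l+2)$, $k\ge0$.

Now let $x_n^j$ $(n\ge0)$ itself be the gasket generated by the single active cell $(0,0)$.
Consider a solution with $0<u_0\le1$ and $w_0\ge1$.
We say that it \emph{follows the gasket up to time $N$} if, for $0\le n\le N$, it has $z\le1$ at inactive cells and $1<z\le\Lambda^2$ at active cells.
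The ultradiscrete limit predicts $z\approx\Lambda$ at active cells, so this is a weak requirement.

\begin{theorem}\label{t3}
Let $a\ge b^{3/2}$ and let $\Lambda$ be sufficiently large, depending only on $\delta_0$.
Some solution follows the gasket up to time $\log_2\Lambda$.
No solution follows it up to time $20\log_2\Lambda$.
\end{theorem}

For $a=e^{A/\varepsilon}$ and $b=e^{B/\varepsilon}$, Theorems \ref{t1} and \ref{t3} apply when $3B/2\le A<2B$ and $\varepsilon$ is small, and $\log\Lambda$ is then of order $1/\varepsilon$.
This range includes $A=3$, $B=2$, the three-state gasket of \cite{MM}.

\section{Ultradiscrete Gray-Scott model}
\label{s3}
\subsection{Regular patterns}
With $M(f)^j=\max[f^{j-1},f^{j+1}]$, the ultradiscrete model of \cite{MM} is
\[
\begin{cases}
W_{n+1}=\max[M(U_n)+2M(W_n),B]-\max[M(U_n),B],\\
U_{n+1}=\max[M(U_n)+W_{n+1},A]-\max[2W_{n+1},A].
\end{cases}
\]
Suppose that $0<A<2B$ and that an entire solution stays in the range $U\le0$, $0\le W\le A$.
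Put $R=\max[W-A/2,0]/(B-A/2)$.
The second equation gives $U=-(2B-A)R$, and the first becomes
\begin{equation}\label{pat}
R_{n+1}^j=\max\bigl[\,2|R_n^{j-1}-R_n^{j+1}|-1,\ 0\,\bigr].
\end{equation}
We call a solution $R:\Z^2\to[0,\infty)$ of \eqref{pat} a \emph{pattern}.
The patterns with values in $\{0,1\}$ are the orbits of rule 90.

A cell is \emph{active} if $R_c>0$.
We name the inputs so that $R_P\ge R_Q$.
At an active cell we then have $R_c=2R_P-2R_Q-1$.
The linearization of \eqref{pat} acts on bounded functions on the active cells by
\[
(L\xi)_c=\xi_c-2\xi_P+2\xi_Q ,
\]
where the term $2\xi_Q$ is omitted if $Q$ is inactive.
For $0<\mu\le1/2$, a pattern is \emph{$(\mu,K)$-regular} if
\begin{itemize}
\item[(R1)] $\mu\le R_c\le3-\mu$ at every active cell;
\item[(R2)] $R_P-R_Q\le1/2-\mu$ at every inactive cell;
\item[(R3)] $L$ is invertible on $\ell^\infty$, with $\|L^{-1}\|\le K$.
\end{itemize}

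\subsection{Patterns with a free choice in every block}
We divide space into blocks separated by sites that never become active.
By (R2), such a site tolerates a mismatch of nearly $1/2$ between its neighbours.
We construct two motions of a block whose boundary values differ by less than that.

\begin{lemma}\label{l1}
To each $\sigma\in\{0,1\}^{\Z^2}$ there corresponds a $(1/100,61)$-regular pattern in which the cell $(10n+1,12i+3)$ is active exactly when $\sigma_n^i=1$.
The correspondence is continuous and carries the unit shifts to the shifts by $10$ and $12$.
\end{lemma}

\begin{proof}
\emph{Two contractions.}
On $\mathcal Q=[1/2,1]\times[1,2]$ define
\[
G_1(s,t)=\Bigl(\frac{t+1}4,\frac{s+2t+3}4\Bigr),\qquad G_0(s,t)=\Bigl(\frac{s+3}4,\frac{t+3}4\Bigr).
\]
Both maps are monotone in each variable and have Lipschitz constant at most $3/4$ in the maximum norm.
Also
\begin{equation}\label{im}
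G_1(\mathcal Q)\subset[\tfrac12,\tfrac34]\times[\tfrac{11}8,2],\qquad G_0(\mathcal Q)\subset[\tfrac78,1]\times[1,\tfrac54].
\end{equation}
Under $G_1$ the extreme corners of $\mathcal Q$ move as follows:
\begin{align*}
(\tfrac12,1)&\mapsto(\tfrac12,\tfrac{11}8)\mapsto(\tfrac{19}{32},\tfrac{25}{16})\mapsto(\tfrac{41}{64},\tfrac{215}{128})\mapsto(\tfrac{343}{512},\tfrac74),\\
(1,2)&\mapsto(\tfrac34,2)\mapsto(\tfrac34,\tfrac{31}{16})\mapsto(\tfrac{47}{64},\tfrac{61}{32})\mapsto(\tfrac{93}{128},\tfrac{483}{256}).
\end{align*}
Hence $s\le93/128$ and $t\ge7/4$ on $G_1^4(\mathcal Q)$.

Fix a block index $i$.
Put $\omega_{5n}=\sigma_n^i$, and put $\omega_k=1$ if $5\nmid k$.
By contraction there is a unique sequence $(s_k,t_k)\in\mathcal Q$, $k\in\Z$, with
\[
(s_k,t_k)=G_{\omega_k}(s_{k+1},t_{k+1}),
\]
and it depends continuously on $\omega$.
The bound on $G_1^4(\mathcal Q)$ gives
\begin{equation}\label{choice}
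s_{k+1}\le\tfrac{93}{128},\quad t_{k+1}\ge\tfrac74\qquad\text{if }5\mid k .
\end{equation}
From \eqref{im} and \eqref{choice} we get, for all $k$,
\begin{equation}\label{all}
t_k\ge\tfrac{19}{16},\qquad s_k+2t_k\le\tfrac{19}4 .
\end{equation}

\emph{The pattern.}
Set $R_n^j=0$ for $n+j$ odd.
In block $i$, define the remaining values by the table
\[
\begin{array}{c|cccccccccccc}
j-12i&0&1&2&3&4&5&6&7&8&9&10&11\\\hline
n=2k&0&&s_k&&t_k&&0&&t_k&&s_k&\\
n=2k+1&&r_1&&r_3&&r_5&&r_5&&r_3&&r_1
\end{array}
\]
where, writing $(s',t')=(s_{k+1},t_{k+1})$,
\[
(r_1,r_3,r_5)=
\begin{cases}
\bigl(\frac{t'-1}2,\ \frac{s'+t'}2,\ \frac{s'+2t'+1}2\bigr)&\text{if }\omega_k=1,\vspace{2pt}\\
\bigl(\frac{s'+1}2,\ 0,\ \frac{t'+1}2\bigr)&\text{if }\omega_k=0 .
\end{cases}
\]
By \eqref{all}, every nonzero value lies in $[3/32,23/8]$, which gives (R1).
The entry $r_3$ is nonzero exactly when $\omega_k=1$.

We now check \eqref{pat} and (R2).
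Consider first the step from $2k$ to $2k+1$.
In both cases $r_1=2s_k-1$ and $r_5=2t_k-1$.
If $\omega_k=1$, then $2(t_k-s_k)-1=(s'+t')/2=r_3$.
If $\omega_k=0$, then $0\le t_k-s_k=(t'-s')/4\le3/8$.

Consider next the step from $2k+1$ to $2k+2$.
In both cases
\[
|r_3-r_1|=\frac{s'+1}2,\qquad r_5-r_3=\frac{t'+1}2 ,
\]
so sites $2$ and $4$ receive $s'$ and $t'$.
Site $6$ has equal inputs, and sites $7$ to $11$ follow by symmetry.
The inputs of site $0$ are the values $r_1$ of two adjacent blocks.
There are three cases.
\begin{itemize}
\item Both blocks have $\omega_k=1$. Both values lie in $[3/32,1/2]$.
\item Both blocks have $\omega_k=0$. Both values lie in $[3/4,1]$.
\item The blocks differ. Then $5\mid k$, so by \eqref{choice} one value lies in $[3/8,1/2]$ and the other in $[3/4,221/256]$.
\end{itemize}
In every case the difference is at most $125/256<1/2-1/100$.
Thus $R$ is a pattern and satisfies (R2).

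\emph{The linearization.}
Sites divisible by $6$ are never active, so the equation $L\xi=f$ splits into independent systems on the half-blocks.
In one half-block, let $e_k$ be the pair of values of $\xi$ at the cells carrying $s_k$ and $t_k$.
Eliminating the odd rows gives
\[
e_{k+1}=J_ke_k+\tilde f_k,\qquad|\tilde f_k|\le5\|f\|,
\]
where $J_k=\bigl(\begin{smallmatrix}-8&4\\4&0\end{smallmatrix}\bigr)$ if $\omega_k=1$ and $J_k=\bigl(\begin{smallmatrix}4&0\\0&4\end{smallmatrix}\bigr)$ if $\omega_k=0$.
The matrix $J_k^{-1}$ is the linear part of $G_{\omega_k}$, so its norm is at most $3/4$.
Hence $e_k=J_k^{-1}(e_{k+1}-\tilde f_k)$ has a unique bounded solution, and $|e_k|\le15\|f\|$.
The odd rows are then determined and are bounded by $(4\cdot15+1)\|f\|$.
This proves (R3).
\end{proof}

\subsection{Tame orbits of rule 90}
\begin{lemma}\label{l2}
An $h$-tame orbit is a $(1/2,2^{h+1})$-regular pattern.
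\end{lemma}

\begin{proof}
Conditions (R1) and (R2) are immediate.
Here $(L\xi)_c=\xi_c-2\xi_P$, where $P$ is the parent of $c$.
Every immortal cell has an immortal parent and exactly one immortal child.
So the immortal cells form disjoint lines $(c_k)_{k\in\Z}$.
On such a line the only bounded solution of $L\xi=f$ is
\[
\xi_{c_k}=-\sum_{i\ge1}2^{-i}f_{c_{k+i}},
\]
and it is bounded by $\|f\|$.
Any other active cell has an immortal ancestor $h$ generations earlier.
Its value is therefore determined by at most $h$ steps of $\xi_c=2\xi_P+f_c$, and is bounded by $(2^{h+1}-1)\|f\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}\,(ii)]
Let $T$ be a temporal period and $N\ge3$ a spatial period.
The parent map acts on the classes of active cells modulo these periods, and there are at most $NT$ classes.
If a cell has a descendant $NT$ generations later, its class lies on a cycle of this map.
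If its class lies on a cycle, the cell is immortal.
The map is injective on the union of its cycles, and two children of one cell lie in different classes.
So at most one child is immortal.
\end{proof}

For part (iii) we add a rescaled copy of $y$ to a periodic orbit.
Rescaled copies are a known source of invariant subsets of rule 90 \cite{Ei}.
The point here is that the period-three background makes all of them tame with the same $h$.

\begin{proof}[Proof of Theorem \ref{t2}\,(iii)]
Let $\chi(l)=0$ if $3\mid l$, and $\chi(l)=1$ otherwise.
Prescribe
\[
x_{4k}^{4l}=\chi(l),\qquad x_{4k}^{4l+2}=y_k^l,\qquad x_{4k}^{2l+1}=0 .
\]
Four steps of rule 90 give $x_{n+4}^j=x_n^{j-4}+x_n^{j+4}\pmod2$, and $\chi$ is fixed by rule 90.
So these rows belong to a single orbit $x$, which is supported on $n+j$ even.

The array $X_n^j=x_{2n}^{2j}$ is again an orbit, and we call its index $n$ the \emph{level}.
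It satisfies $X_n^j=\chi(j)$ whenever $n+j$ is even.
Group its columns into blocks $\{3i+1,3i+2\}$, separated by the columns $3i$.

Suppose $X_{n+1}^j=1$.
Then $(X_n^{j-1},X_n^j,X_n^{j+1})$ is $(1,*,0)$ or $(0,*,1)$.
Computing the intermediate row of $x$ shows that the grandparent is the middle cell if that cell is active, and is the active outer cell otherwise.
There are three cases.
\begin{itemize}
\item Column $j$ is in a block and $n+j$ is even. The middle cell is active, so it is the grandparent.
\item Column $j$ is in a block and $n+j$ is odd. The outer cells have the values $\chi(j\pm1)$, so the active one is in the same block.
\item Column $j$ is a separating column. Then $n+j$ is even and the middle cell is inactive, so the grandparent is in column $j\pm1$.
\end{itemize}
Thus no grandparent lies in a separating column, and the grandparent of a cell of a block lies in that block.

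Each block has an active cell at every level.
If its odd column is $2l+1$, then $X_{2k}^{2l+1}=y_k^l=0$ whenever $k+l$ is odd.
So among any four consecutive levels there is one at which the block has exactly one active cell.
Call that cell a \emph{neck}.
All active cells of the block at later levels descend from it.
In particular, necks are immortal.

Let $c$ have a descendant ten generations later.
The line of descent meets five consecutive levels.
Its cells on the first four are grandparents, so they lie in one block, and one of them is a neck.
Hence $c$ is immortal.

Finally, suppose that a cell has two immortal children.
By the same argument, each child has a neck among its descendants.
These two necks have a common ancestor at an earlier level, so they lie in the same block.
A later neck of that block would then descend from both children.
This is impossible, because each active cell has only one parent.
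\end{proof}

\section{From the ultradiscrete to the discrete model}
\label{s4}
\subsection{Persistence of regular patterns}
\begin{proposition}\label{p1}
Let $R$ be a $(\mu,K)$-regular pattern.
Assume either
\[
\textup{(I)}\ \ a\ge b^{3/2},\qquad\text{or}\qquad\textup{(II)}\ \ R\text{ takes only the values }0\text{ and }1 .
\]
If $\rho=(\Lambda^{-\mu}+\nu)^{1/3}$ is sufficiently small, then \eqref{dgs} has a bounded positive entire solution with
\[
z_c=\Lambda^{R_c}(1+O(\rho))\ \text{ at active cells},\qquad z_c=O(\rho^2)\ \text{ at inactive cells}.
\]
The required smallness and the implied constants depend only on $\mu$, $K$ and $\delta_0$.
The solution depends continuously on $R$, and this dependence commutes with shifts.
\end{proposition}

\begin{proof}
We use complex unknowns, so that Lipschitz bounds follow from bounds on size.
For $(\xi,\theta)$ in the open unit ball of $\ell^\infty(\Z^2;\mathbb C^2)$, put
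\[
z_c=\begin{cases}\Lambda^{R_c}e^{\xi_c}&(c\text{ active}),\\ \rho\,\xi_c&(c\text{ inactive}),\end{cases}
\qquad
u_c=\frac1{1+z_c^2}+\frac\nu\rho\,\Lambda^{-R_c}\theta_c .
\]
All estimates below are uniform on this ball.
We use $\Lambda^{-\mu}\le\rho^3$ and $\nu\le\rho^3$ repeatedly.

At every cell, $|1+z_c^2|$ is comparable to $\Lambda^{2R_c}$.
Hence
\begin{equation}\label{u1}
u_c=1+O(\rho^2)\quad(c\text{ inactive}),\qquad u_c=O(\rho^2\Lambda^{-R_c})\quad(c\text{ active}).
\end{equation}
In case (I), condition (R1) gives $\nu\Lambda^{R_c}=O(\Lambda^{-\mu})$, so
\begin{equation}\label{u2}
u_c=z_c^{-2}(1+O(\rho^2))\qquad(c\text{ active}).
\end{equation}
In both cases $S=O(1)$, $Y=O(\Lambda^{R_P})$ and $\nu\Lambda^{R_P-1}=O(\rho^3)$.
Therefore
\begin{equation}\label{z1}
\mathcal Z_c=\bigl(SY^2/\Lambda+O(\rho^3)\bigr)\bigl(1+O(\rho^3)\bigr).
\end{equation}

\emph{Inactive cells.}
In case (I) we have $S=O(\Lambda^{-2R_Q})$, so (R2) gives $SY^2/\Lambda=O(\Lambda^{-2\mu})$.
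In case (II) there are two possibilities.
If both inputs are inactive, then $Y=O(\rho)$.
If both are active, then $S=O(\rho^2/\Lambda)$ and $Y=O(\Lambda)$.
So in all cases
\begin{equation}\label{z2}
\mathcal Z_c=O(\rho^2).
\end{equation}

\emph{Active cells.}
Here $R_P-R_Q>1/2\ge\mu$, so $Y=z_P(1+O(\rho))$.
If $Q$ is inactive, then $S=1+O(\rho^2)$ by \eqref{u1}.
If $Q$ is active, we are in case (I), and $S=z_Q^{-2}(1+O(\rho^2))$ by \eqref{u2}.
Since $R_c=2R_P-2R_Q-1\ge\mu$, equation \eqref{z1} gives
\[
\mathcal Z_c=\Lambda^{R_c}\exp(2\xi_P-2\xi_Q+g_c),\qquad g_c=O(\rho),
\]
where $2\xi_Q$ is again omitted if $Q$ is inactive.
The function $g_c$ is the principal logarithm of a quantity $1+O(\rho)$.
It is holomorphic in the unknowns at $P$ and $Q$, and it is real at real points.
Equation \eqref{Z} holds at all active cells if $L\xi=g$.

\emph{The equation for $u$.}
At every cell, \eqref{U} gives
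\[
\mathcal U_c-\frac1{1+z_c^2}=O\Bigl(\frac{\nu|z_c|+\nu^2}{|1+z_c^2|}\Bigr)=O(\nu\Lambda^{-R_c}).
\]

\emph{The fixed point.}
Define $\mathcal T(\xi,\theta)=(\xi',\theta')$ by
\begin{gather*}
\xi'=L^{-1}g\ \text{ on the active cells},\qquad \xi'_c=\mathcal Z_c/\rho\ \text{ on the inactive cells},\\
\theta'_c=\frac\rho\nu\,\Lambda^{R_c}\Bigl(\mathcal U_c-\frac1{1+z_c^2}\Bigr).
\end{gather*}
This map is holomorphic on the unit ball, preserves real points, and has values of norm $O(\rho)$.
Cauchy's estimate along complex lines shows that its Lipschitz constant on the closed ball of radius $1/2$ is $O(\rho)$.
So $\mathcal T$ has a unique fixed point in that ball.
The fixed point is real, has norm $O(\rho)$, and solves \eqref{Z} and \eqref{U}.

\emph{Positivity.}
At an inactive cell, $u_c>0$ by \eqref{u1}.
At an active cell, $z_c>0$ and $S>0$, so $u_c=\mathcal U_c>0$.
Thus $S>0$ everywhere.
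Since $Y\ge-2\rho$, equation \eqref{Z} gives $z_c>0$ everywhere.

\emph{Dependence on $R$.}
Commutation with shifts follows from uniqueness.
Suppose that $(\mu,K)$-regular patterns converge pointwise to such a pattern $R$.
By (R1), the status of each cell is eventually constant.
The fixed-point equations, with the first written as $L\xi=g$, involve finitely many cells each.
So every pointwise limit of the fixed points is a fixed point for $R$ in the ball of radius $1/2$.
Uniqueness and compactness now give convergence.
\end{proof}

\subsection{Solutions for all time}
\begin{proof}[Proof of Theorem \ref{t1}]
Apply case (I) of Proposition \ref{p1} to the patterns of Lemma \ref{l1}.
The solution has $z_c>2$ at active cells and $z_c<1/2$ at inactive cells, so it determines $\sigma$.
A continuous injection of a compact space into a Hausdorff space is a homeomorphism onto its image.
\end{proof}

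\begin{proof}[Proof of Corollary \ref{c1}]
Consider the arrays $\sigma$ whose rows $n\ge0$, grouped into words of length $r$, form an orbit of $\Phi$.
They form a compact set, invariant under the forward time shift and under the shift by $r$.
Let $\mathcal X$ be the set of states at time $1$ of the corresponding solutions.
Then $\pi$ returns row $0$ of $\sigma$, and $\pi\circ F^{10}$ returns row $1$.
The map $\pi$ is continuous on $\mathcal X$ because $z$ avoids $[1/2,2]$.
To obtain a right inverse, take the forward orbit of a given configuration and fill the rows $n<0$ with zeros.
If $\Phi$ is bijective, use only two-sided orbits.
Row $0$ then determines $\sigma$, so $\pi$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}\,(i)]
The first claim follows from Lemma \ref{l2} and case (II) of Proposition \ref{p1}.
Now let $a\le b$, so that $\nu\Lambda\ge8$.

At an active cell, $w_c=8b(1+O(\rho))$ and $S=1+O(\rho^2)$.
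By \eqref{U}, $u_c$ is comparable to $(1+\nu\Lambda)/\Lambda^2$, and hence to $\nu/\Lambda=1/(8b)$.

At an inactive cell, $u_c=1+O(\rho^2)$, and $z_c\ge\nu/2$ by \eqref{Z}.
Let $\zeta$ be the supremum of $z$ over the inactive cells.
The term $SY^2/\Lambda$ is $O(\nu)$ if both inputs are active, and is $O(\rho^2\zeta)$ if both are inactive.
The other terms in the numerator of \eqref{Z} are $O(\nu)$.
So $\zeta\le O(\nu)+\zeta/2$, and $w_c=z_c/\nu$ is comparable to $1$.
\end{proof}

\subsection{Lifetime of the gasket on the rest state}
\begin{proof}[Proof of Theorem \ref{t3}]
Here $\nu=O(\Lambda^{-3})$, $0<u\le1$ and $z\ge\nu$.
For $n\ge1$, equations \eqref{Z} and \eqref{U} give
\begin{equation}\label{app}
z_c=\frac{SY^2}\Lambda\bigl(1+O(\Lambda^{-4})\bigr)+O(\Lambda^{-3}+Y\Lambda^{-4}),\qquad
u_c=\frac{1+O(\nu z_c)}{1+z_c^2}.
\end{equation}
Put $\ell_c=\log(z_c/\Lambda)$ at active cells.
Whenever the inputs satisfy the second formula in \eqref{app}, the following three estimates hold.
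\begin{itemize}
\item[(a)] If both inputs have $z\le1$, then $z_c=O(\Lambda^{-1})$.
If both have $z=O(\Lambda^{-1})$, then $z_c=O(\Lambda^{-3})$.
\item[(b)] If both inputs are active with $\ell=O(1)$, then
\[
z_c=\Lambda^{-1}(z_P^{-2}+z_Q^{-2})(z_P+z_Q)^2\bigl(1+O(\Lambda^{-2})\bigr).
\]
The product $(z_P^{-2}+z_Q^{-2})(z_P+z_Q)^2$ is at least $8$, so $7/\Lambda\le z_c=O(\Lambda^{-1})$.
\item[(c)] If $\ell_P=O(1)$ and $z_Q=O(\Lambda^{-1})$, then $S=1+z_P^{-2}-z_Q^2+O(\Lambda^{-4})$, and so
\[
\ell_c=2\ell_P+z_P^{-2}-z_Q^2+\frac{2z_Q}{z_P}+O(\Lambda^{-4}).
\]
\end{itemize}

\emph{Lower bound.}
Take $z_0^0=\Lambda$, $z_0^j=\nu$ for $j\ne0$, and $u_0=1/(1+z_0^2)$.
As long as $|\ell|\le1$ at active cells, (a) and (b) keep $z=O(\Lambda^{-1})$ at inactive cells, with a fixed constant.
Then (c) gives $|\ell_c|\le2|\ell_P|+C_1\Lambda^{-2}$ for a fixed $C_1$.
By induction, $|\ell|\le C_1(2^n-1)\Lambda^{-2}\le1$ for $n\le\log_2\Lambda$.

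\emph{Upper bound.}
Let $m$ be the power of $2$ with $5\log_2\Lambda\le m<10\log_2\Lambda$, and let $I=\lceil4\log_2\Lambda\rceil$.
Suppose that a solution follows the gasket up to time $2m-1$.
At an active cell with $n\ge2$ we have $1/3\le S\le2$ and $z_P\le Y\le2z_P$.
So \eqref{app} gives
\begin{equation}\label{dbl}
\ell_c=2\ell_P+O(1).
\end{equation}
Also $|\ell|\le\log\Lambda$ at all active cells.
Hence a cell that has a descendant $k$ generations later, at a time at most $2m-1$, satisfies $|\ell_c|\le2^{-k}\log\Lambda+O(1)$.

We use the familiar structure of Pascal's triangle modulo $2$.
Row $m$ has only the active cells $j=\pm m$.
Each of them generates a copy of the gasket up to time $2m-1$, and the region $n\ge m$, $|j|<2m-n$ between the copies is inactive.
The two edges of the right-hand copy are the lines of descent
\[
E_i=(m+i,m+i),\qquad E'_i=(m+i,m-i)\qquad(0\le i<m).
\]
Since $m-1-I\ge\log_2\Lambda-2$, we have $\ell=O(1)$ at $E_i$ and $E'_i$ for $i\le I$, and also at $(m-4,m-4)$.

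The cells $(m-1,m-1)$, $(m-1,m-3)$ and $(m-1,m-5)$ descend from $(m-4,m-4)$ in three steps.
By \eqref{dbl} they have $\ell=O(1)$.
So (b) applies to the cells $(m,m-2)$ and $(m,m-4)$.

Next we estimate the inactive input of each edge cell.
For $E_i$ it lies outside the light cone, so two applications of (a) give $z=O(\Lambda^{-3})$.
For $E'_i$ with $3\le i\le I$, the same holds because its inputs, and their inputs, lie in the inactive region.
For $E'_2$, its inputs are $(m,m-2)$ and $(m,m-4)$, so again $z=O(\Lambda^{-3})$.
The one exception is $E'_1$, whose inactive input $Q=(m,m-2)$ has $7/\Lambda\le z_Q=O(\Lambda^{-1})$.

By (c), $\ell_{E_i}=2\ell_{E_{i-1}}+O(\Lambda^{-2})$ for $1\le i\le I$.
Solving backwards from $\ell_{E_I}=O(1)$ gives $\ell_{E_0}=O(\Lambda^{-2})$, and so $2/z_{E_0}\le3/\Lambda$.
Put $D_i=\ell_{E_i}-\ell_{E'_i}$.
The cells $E_1$ and $E'_1$ have the same parent $E_0$, so (c) gives
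\[
D_1=z_Q\Bigl(z_Q-\frac2{z_{E_0}}\Bigr)+O(\Lambda^{-4})\ge27\Lambda^{-2}.
\]
For $2\le i\le I$, we use (c) together with $z_P^{-2}=\Lambda^{-2}e^{-2\ell_P}$ to get
\[
D_i=\bigl(2+O(\Lambda^{-2})\bigr)D_{i-1}+O(\Lambda^{-4}).
\]
By induction $D_i\ge\frac32D_{i-1}$.
Therefore $D_I\ge\Lambda^{4\log_2(3/2)-2}$, and the exponent is positive.
For large $\Lambda$ this contradicts $D_I=O(1)$.
Since $2m-1<20\log_2\Lambda$, the theorem follows.
\end{proof}

\section{Concluding remarks}
\label{s5}
We have shown that the discrete Gray-Scott model contains cellular automata for all time, before any limit is taken.
One choice of parameters serves for all one-dimensional automata at once.
For rule 90, an amplitude error doubles along each line of descent.
A single line can be kept alive by tuning its amplitude, which is why tame orbits persist.
Two long lines from a common ancestor must share one tuning, and in the gasket on the rest state they require different ones.

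The results have limits.
They concern the difference equation \eqref{dgs} with $b\delta$ large, and we claim nothing for the partial differential equation \eqref{gs}.
We also claim no stability.
The amplitudes at one time depend on the whole future of the pattern, with exponentially decreasing weights.
Corollary \ref{c1} therefore describes which dynamics the model contains, and is not a robust simulation in the sense of \cite{CR}.
The case $p\ne q$ of \cite{MM}, and patterns that are not planar when $d\ge2$, remain open.

\end{document}
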